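\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Unavoidable bottlenecks of real algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The narrowest bottleneck of a smooth real algebraic variety limits its reach, and with it the scale at which homology can be read from a sample. We ask whether narrow bottlenecks can be removed by deforming the variety. For hypersurfaces of degree at least $15$ in at least $60$ variables the answer is no. If the number $N$ of coefficients is large, there is a rigid isotopy class all of whose members have a bottleneck of width at most $2^{-2^{N^c}}$, where $c>0$ is an absolute constant. This is optimal up to the value of $c$. It follows that every integer equation in the class has exponentially many digits. The proof makes the nodes of a hypersurface of Chmutov type carry out repeated squaring.
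\end{abstract}

\maketitle

\section{Introduction}

This paper is about the metric cost of realizing a shape by a polynomial of given degree. Let $F\in\RR[x_0,\dots,x_n]$ be a form of degree $d$ that defines a nonsingular hypersurface in $\PP^n$. To measure distances we represent its real points by the compact manifold
\[
X_F=\{x\in\RR^{n+1}: F(x)=0,\ \|x\|=1\}.
\]
Methods that recover the topology of $X_F$ from a sample become expensive when two parts of $X_F$ come close to each other. Often this is an accident of the equation, and a nearby equation describes the same shape with room to spare. We will see that it can also be forced on a whole deformation class, at a scale that is doubly exponentially small in a power of the number of coefficients.

\subsection{Bottlenecks and deformations}
Following Di Rocco, Eklund and Weinstein \cite{DEW}, a \emph{bottleneck} of a manifold $X$ in Euclidean space is a critical point $(x,y)$ of the function $\|x-y\|^2$ on $X\times X$ with $x\neq y$. Its \emph{width} is $\|x-y\|$. By Federer \cite[Theorem 4.18]{Fed}, the \emph{reach} of a compact manifold $X$ is
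\begin{equation}\label{eq:federer}
\tau(X)=\inf_{x\ne y}\frac{\|y-x\|^2}{2\operatorname{dist}(y-x,T_xX)}.
\end{equation}
It is therefore at most half the width of any bottleneck.

\begin{defn}
A \emph{rigid isotopy class} is a connected component of the space of nonsingular real forms of degree $d$ in $x_0,\dots,x_n$.
\end{defn}

These classes are the chambers cut out by the discriminant. Their classification is the deformation version of the first part of Hilbert's sixteenth problem.

\begin{ex}
The conic $x_1^2+\lambda x_2^2-x_0^2$ has a narrow bottleneck when $\lambda$ is large, and moving $\lambda$ to $1$ removes it. In the same way every indefinite nonsingular quadric deforms to a diagonal one with coefficients $\pm1$, whose reach is $1/\sqrt2$. For $n=1$ the real roots of a form can be moved to equally spaced positions, which gives reach at least $\sin(\pi/2d)$.
\end{ex}

In general we let the equation vary freely in its class and consider the worst class:
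\[
\tau(n,d)=\min_{\cC}\ \sup_{F\in\cC}\ \tau(X_F).
\]

\subsection{Motivation}
The reach prescribes the density of a sample from which homology can be inferred \cite{NSW}. This was the reason for counting bottlenecks in \cite{DEW}, and bottlenecks are used for sampling in \cite{DEG}. The closely related distance to the discriminant governs the cost of the numerical homology algorithm in \cite{BCL}. La Valle and Tonelli-Cueto \cite{LT} bound the reach from below in terms of the bit size of the coefficients. Such bounds concern a given equation, and leave open whether a good equation exists.

Good equations have been searched for in low degree. Raffalli \cite{Raf} studied the forms that maximize the distance to the discriminant and optimized numerically within classes of plane sextics. Integer representatives of all $64$ classes of plane sextics are listed in \cite{KKP}. We know of no earlier work showing that the best member of a class can be doubly exponentially bad in the degree.

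The closest precedent concerns finite configurations. Goodman, Pollack and Sturmfels \cite{GPS} found order types of points in the plane that need coordinates with exponentially many digits. Like the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{Va}, their result encodes arithmetic by incidences of points and lines. We borrow from \cite{GPS} the use of repeated squaring, and from \cite{Mn,GPS} the idea of replacing incidences by strict inequalities. However, a nonsingular hypersurface has no incidences to preserve, and all its coefficients are free. Most of our work goes into preventing it from escaping in any of these directions.

\subsection{Nodes and critical values}
Let $f_0$ be a polynomial whose zero set has many real nodes. Each node $P$ gives a critical value $c_P(f)$ for $f$ near $f_0$, and the hypersurface $c_P=0$ is a wall that no rigid isotopy can cross. We take $f_0$ to be a sum of polynomials in separate variables, built from the Chebyshev and folding polynomials of Chmutov's construction \cite{Ch}. The critical values of such a sum are sums of critical values of the summands. Keeping a node therefore imposes an equation $a+b+c=0$. Tilting the hyperplane at infinity of one summand provides one nonlinear operation as well.

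With these operations we construct a curve $f_t$ along which many nodes persist, while one critical value $\omega(t)$ vanishes at $t=0$ and again at an extremely small $t_0>0$. The corresponding walls enclose a spindle around the curve, of thickness comparable to $\omega(t)$. Up to changes of coordinates, a rigid isotopy that starts in the spindle stays there.

\subsection{Results}
For $n\ge60$ put
\[
N=\binom{n+d}{d},\qquad K=\binom{\lfloor n/3\rfloor-6+d}{d}.
\]
Thus $N$ is the number of coefficients of $F$. The factors of $N=\prod_{i=1}^n(1+d/i)$ decrease, and $K$ is the product of the first $\lfloor n/3\rfloor-6\ge n/5$ of them. Hence $K\ge N^{1/5}$.

\begin{thm}\label{thm:main}
Let $n\ge60$ and $d\ge15$, and let $N$ be larger than an absolute constant. Put $\delta=2^{-2^{K/40}}$. There is a rigid isotopy class $\cC$ such that for every $F\in\cC$:
\begin{enumerate}
\item $X_F$ contains a sphere of positive dimension and diameter at most $\delta$ that is nonzero in $H_*(X_F;\ZZ/2)$;
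\item $X_F$ has a bottleneck of width at most $\delta$, and hence $\tau(X_F)\le\delta$.
\end{enumerate}
\end{thm}

By (1), thickening $X_F$ by more than $\delta$ kills a homology class, so the small scale is visible in the topology. Standard bounds from real algebraic geometry give a converse, Proposition~\ref{prop:upper}, and we obtain the order of the best possible reach.

\begin{coro}\label{coro:order}
Under the same assumptions, and for an absolute constant $C$,
\[
K/40\ \le\ \log_2\log_2\frac1{\tau(n,d)}\ \le\ CNn\log d .
\]
In particular $\tau(n,d)=2^{-2^{N^{\Theta(1)}}}$.
\end{coro}

Up to factors depending on the fixed parameter, the double logarithm has the following bounds.
\begin{itemize}
\item[] Fixed degree $d$: between $n^d$ and $n^{d+1}$.
\item[] Fixed dimension $n$: between $d^{\lfloor n/3\rfloor-6}$ and $d^n\log d$.
\end{itemize}
For $d=n$ the best reach is triply exponentially small in $n$. We also get an analogue for nonsingular hypersurfaces of the theorem of Goodman, Pollack and Sturmfels.

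\begin{coro}\label{coro:bits}
Every integer form in the class $\cC$ has a coefficient with at least $2^{K/50}$ binary digits. Every form of norm one in $\cC$ is within $2^{-2^{K/50}}$ of a singular form.
\end{coro}

Section~\ref{sec:blocks} studies the summands of $f_0$, and Section~\ref{sec:curve} constructs the curve $f_t$. Section~\ref{sec:trap} confines a rigid isotopy class to the spindle. Section~\ref{sec:bottlenecks} finds the bottlenecks and completes the proofs.

\section{Hypersurfaces with many nodes}\label{sec:blocks}

\subsection{Notation and background on effective bounds}
Unless stated otherwise, $n\ge60$, $d\ge15$ and $N$ is large. We write $V_k$ for the real polynomials of degree at most $k$ in the variables at hand, with the Euclidean norm on coefficients. In $n$ variables, $V_d$ is identified with the space of forms by setting $x_0=1$, and $\RR^n$ is identified with an open hemisphere of the unit sphere.

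We write $a\lesssim b$ if $a\le 2^{d^{Cn}}b$ for an absolute constant $C$. Since $K^5\ge N\ge\binom{n+d}{15}$, the ratio $K/(n\log d)$ tends to infinity with $N$. Therefore
\begin{equation}\label{eq:negligible}
\text{every factor hidden in $\lesssim$ is at most } 2^{2^{K/100}}.
\end{equation}
Very crude estimates will thus be enough. We use three kinds.

\smallskip
(E1) Consider a matrix with $d^{O(n)}$ rows and columns. Suppose that, after multiplication by a positive integer $\lesssim1$, its entries are algebraic integers in $\QQ(e^{2\pi i/12d})$ with all conjugates of modulus $\lesssim1$. Then its nonzero minors have modulus $\gtrsim1$, because a nonzero algebraic integer has norm of modulus at least one. Its nonzero singular values are then $\gtrsim1$ too.

\smallskip
(E2) Consider a set of nonnegative reals defined by an existential formula with $O(n)$ variables and $O(1)$ integer polynomials of degree $O(d)$ and bit size $h$. Its infimum is zero or at least $2^{-hd^{O(n)}}$. This follows from quantifier elimination \cite{BPR} and Cauchy's bound for roots.

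\smallskip
(E3) Call a real analytic germ between spaces of dimension $d^{O(n)}$ \emph{tame} if it extends holomorphically, with norm $\lesssim1$, to a ball of radius $\gtrsim1$. By Cauchy's estimates, tameness survives a bounded number of sums, products, compositions, derivatives and exact divisions by a coordinate. By the contraction proof of the implicit function theorem, it also survives solving $\Phi(x,y)=0$ for $y$, provided $\|(\partial_y\Phi)^{-1}\|\lesssim1$ at the base point.

\smallskip
Let $p$ be a nondegenerate critical point of a polynomial. Each nearby polynomial $f$ has a critical point $p(f)$ close to $p$, and we denote its value by $c_p(f)$. The differential of $c_p$ at the original polynomial is the evaluation $g\mapsto g(p)$.

\subsection{Chebyshev and folding polynomials}
Let $T_d$ be the Chebyshev polynomial and put $E=(1+T_d)/2$. The critical points of $E$ are $\cos(\pi j/d)$ for $0<j<d$. They are nondegenerate: minima with $E=0$ for odd $j$, and maxima with $E=1$ for even $j$.

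On $\RR^2$ we use a complex coordinate $u$. Let $H(u)$ be twice the real part of the sum of the $d$-th powers of the roots of $s^3-us^2+\bar us-1$. This is the folding polynomial of type $A_2$ used in \cite{Ch}. It has integer coefficients in the real coordinates, and Newton's identities give
\begin{equation}\label{eq:H}
H=u^d+\bar u^d-d\,\hat H+(\text{terms of degree}\le d-2),\qquad \hat H=u^{d-2}\bar u+u\bar u^{d-2}.
\end{equation}
The following description of its critical points is known from \cite{Ch}. We include the short proof.

\begin{lemma}\label{lemma:H}
All $(d-1)^2$ critical points of $H$ are real and nondegenerate, and the critical values are $6$, $-2$ and $-3$. The critical points with value $6$ do not lie on a line.
\end{lemma}
\begin{proof}
On the torus $\theta_1+\theta_2+\theta_3=0$ put $u=\sum e^{i\theta_j}$ and $h=2\sum\cos\theta_j$. Then $H(u)=h(d\theta)$. The critical points of $h$ are $(0,0,0)$, the three permutations of $(0,\pi,\pi)$, and $\pm\frac{2\pi}3(1,1,1)$. They are nondegenerate, with values $6$, $-2$ and $-3$. So $h(d\theta)$ has $6d^2$ critical points, of which $12d-6$ lie on the three circles $\theta_i=\theta_j$. Off these circles $\theta\mapsto u$ is a six-to-one local diffeomorphism. This gives $(d-1)^2$ nondegenerate real critical points of $H$, with all three values occurring. By \eqref{eq:H} and B\'ezout's theorem there are no others. At least $(d^2-3d)/6\ge d$ of them have value $6$, while a line contains at most $d-1$ critical points.
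\end{proof}

Every coordinate of a critical point of $E$ or $H$ is half a sum of at most six $12d$-th roots of unity. So (E1) applies to Hessians and evaluation matrices at these points, and the functions $p(f)$ and $c_p(f)$ used below are tame.

Let $U$ be a sum of nonzero multiples of $E$ and $H$ in separate variables, plus a constant. Its leading form is nonsingular, so the leading forms of its partial derivatives are a regular sequence. Its critical points are all real and nondegenerate. Consequently a polynomial $g$ that vanishes on the critical set can be written as
\begin{equation}\label{eq:jac}
g=\sum_i\lambda_i\,\partial_iU,\qquad \deg\lambda_i\le\deg g-d+1.
\end{equation}
We also put $\partial_0U=dU-\sum x_i\partial_iU$. This polynomial has degree at most $d-1$ and equals $dU$ on the critical set.

Dimca and Sticlaru \cite{DS} showed that the least degree of a polynomial vanishing on the nodes of a Chebyshev hypersurface is $d-2$. We need all such polynomials up to degree $d$. Put $e=d-2$, and let $B_0,\dots,B_e$ be the Chebyshev polynomials of the second kind, so that $B_k(\cos\theta)=\sin((k+1)\theta)/\sin\theta$. They form a basis of the functions on the critical set of $E$, and on this set
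\begin{equation}\label{eq:flip}
T_dB_k=-B_{e-k}.
\end{equation}
The critical set of $\sigma=E(x_1)+\dots+E(x_M)$ is a grid. Its functions have the basis $B_\kappa=\prod B_{\kappa_i}(x_i)$ with $0\le\kappa_i\le e$. A polynomial of degree at most $k$ restricts to a combination of the $B_\kappa$ with $|\kappa|\le k$.

\begin{lemma}\label{lemma:cheb}
Let $M\ge13$ and let $j$ be an integer with $2\le j\le M-2$. If $g\in V_d$ vanishes at the grid points with $\sigma=j$, then $g=\lambda\cdot(\sigma-j)$ on the grid for some $\lambda\in V_2$.
\end{lemma}
\begin{proof}
Write $E_i=E(x_i)$. For $\kappa$ with all $\kappa_i\le e/2$, let $I_\kappa=\{i:\kappa_i<e/2\}$. By \eqref{eq:flip}, $g$ is uniquely a sum over such $\kappa$ of terms $B_\kappa p_\kappa$, where $p_\kappa$ is a multilinear polynomial in the $E_i$ with $i\in I_\kappa$. Also $E_iB_\kappa=0$ for $i\notin I_\kappa$. This decomposition commutes with multiplication by the $E_i$, and hence by the indicator function of $\sigma=j$. So each $p_\kappa$ vanishes at the points of $\{0,1\}^{I_\kappa}$ with coordinate sum $j$.

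Suppose $p_\kappa\ne0$, and expand it in the variables $T_d(x_i)=2E_i-1$. If the monomial with index set $J$ occurs, then \eqref{eq:flip} and $\deg g\le d$ give
\begin{equation}\label{eq:degree}
|\kappa|+\sum_{i\in J}(e-2\kappa_i)\le d.
\end{equation}
In particular $|\kappa|\le d$. Call $i$ \emph{large} if $2\kappa_i\ge|\kappa|-2$. Every $i\notin I_\kappa$ is large, and by \eqref{eq:degree} so is every $i$ on which $p_\kappa$ depends.

If $|\kappa|\ge7$, at most two indices are large. Since $2\le j\le M-2$, any values in $\{0,1\}$ of the variables occurring in $p_\kappa$ extend to a point with sum $j$. This forces $p_\kappa=0$, a contradiction.

Hence $|\kappa|\le6$. As $d\ge15$, the set $I_\kappa$ contains all indices, and \eqref{eq:degree} excludes $|J|\ge2$. So $p_\kappa$ is affine, and therefore a multiple of $\sigma-j$. Now every index is large. Some $\kappa_i$ is zero, so $|\kappa|\le2$.
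\end{proof}

\subsection{Blocks}
Affine multipliers $\lambda$ come from changes of coordinates, but quadratic ones do not. The term $\hat H$ in \eqref{eq:H} removes all but one of the latter.

\begin{defn}
Let $m=M+2\ge15$. The \emph{block} in $m$ variables is
\[
U(x,u)=E(x_1)+\dots+E(x_M)+H(u)-8.
\]
We write $Z$ for its critical set and $Z^c$ for the part of $Z$ where $U=c$.
\end{defn}

\begin{prop}\label{prop:block}
Let $g\in V_d$ vanish on $Z^0$. Then $g=\lambda U$ on $Z$ for some $\lambda\in V_1+\RR|u|^2$. If $\deg g\le d-1$ then $\lambda$ can be taken constant, and if $\deg g\le d-2$ then $g=0$.
\end{prop}
\begin{proof}
Let $\deg g\le k\le d$. For each critical point $u$ of $H$, apply Lemma~\ref{lemma:cheb} with $j=8-H(u)\in\{2,10,11\}$. We get $g=\lambda U$ on $Z$, where $\lambda=\sum_{|\kappa|\le2}\lambda_\kappa B_\kappa$ and the $\lambda_\kappa$ are functions on the critical set of $H$. Let $\kappa^{(i)}$ be $\kappa$ with $\kappa_i$ replaced by $e-\kappa_i$. By \eqref{eq:flip},
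\[
g=\sum_\kappa\lambda_\kappa\,(H+M/2-8)\,B_\kappa-\frac12\sum_{\kappa,i}\lambda_\kappa B_{\kappa^{(i)}}\quad\text{on }Z.
\]
All the multi-indices here are distinct, and the coefficient of any $B_\nu$ is the restriction of a polynomial of degree at most $k-|\nu|$. Choosing $i$ with $\kappa_i=0$ shows that $\lambda_\kappa$ is a polynomial with
\begin{equation}\label{eq:first}
|\kappa|+\deg\lambda_\kappa\le k-d+2.
\end{equation}

On its critical set $H$ equals $\partial_0H/d$, whose leading form is $-\hat H$. Modulo $(u^{d-1},\bar u^{d-1})$ we have $u\bar u\hat H=0$, while the products of $\hat H$ with $1,u,\bar u,u^2,\bar u^2$ are linearly independent. Suppose that $\lambda_\kappa\neq0$ and that its leading form is not a multiple of $u\bar u$. By \eqref{eq:jac}, the coefficient of $B_\kappa$ is then not the restriction of a polynomial of degree less than $\deg\lambda_\kappa+d-1$. So in this case
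\begin{equation}\label{eq:second}
|\kappa|+\deg\lambda_\kappa\le k-d+1.
\end{equation}
The claims about $\lambda$ follow from \eqref{eq:first} and \eqref{eq:second}. For $k=d-2$ we get $\lambda=0$, and then $g=0$ by \eqref{eq:jac}.
\end{proof}

Let $\Lambda$ be the space of those $\lambda\in V_1+\RR|u|^2$ for which $\lambda U$ agrees on $Z$ with an element of $V_d$. It contains $V_1$, since $\lambda\,\partial_0U\in V_d$ for $\lambda\in V_1$.

No nonzero element of $V_2$ vanishes on $Z^1$ or on $Z^{-2}$. Indeed, over each critical point of $H$, each of these sets contains a product of $M$ sets with at least seven elements. Moreover, the critical set of $H$ lies on no conic by \eqref{eq:jac}.

We now choose three sets of critical points.
\begin{itemize}
\item $S\subset Z^0$ is a maximal set whose evaluations are independent on $V_{d-1}$.
\item $R\subset Z^0\setminus S$ is maximal such that the evaluations at $S\cup R$ are independent on $V_d$.
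\item $Y\subset Z^1$ is such that restriction $\Lambda\to\RR^Y$ is bijective.
\end{itemize}
The points of $R$ are called \emph{registers}. An element of $V_{d-1}$ vanishing on $S$ vanishes on $Z^0$. By Proposition~\ref{prop:block}, restriction $V_d\to\RR^{S\cup R\cup Y}$ is surjective, and its kernel consists of the polynomials that vanish on $Z$. By \eqref{eq:jac} this kernel has dimension at most $m(m+1)$. Since $|S|\le\dim V_{d-1}$ and $|Y|\le m+2$,
\begin{equation}\label{eq:registers}
|R|\ge\binom{m-1+d}{d}-(m+1)^2-1\ge\frac12\binom{m-1+d}{d}.
\end{equation}
By (E1), (E3) and the surjectivity above, there is a tame family $U^v\in V_d$, with $v$ near $0$ in $\RR^R$, which equals $U$ at $v=0$ and satisfies
\begin{equation}\label{eq:Uv}
c_p(U^v)=0\ \ (p\in S),\qquad c_p(U^v)=v_p\ \ (p\in R),\qquad c_p(U^v)=1\ \ (p\in Y).
\end{equation}

\section{Computing with critical values}\label{sec:curve}

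\subsection{Four blocks}
Divide the $n$ variables into groups $x^{(1)},x^{(2)},x^{(3)}$, each of size at least $\lfloor n/3\rfloor-5$, and a group $z$ of size $15$. Let $U_1,U_2,U_3$ and $U_0$ be the blocks in these groups, and index the objects of Section~\ref{sec:blocks} accordingly. The Chebyshev variables of $U_0$ are $z_1,\dots,z_{13}$. By \eqref{eq:registers}, each of the blocks $1,2,3$ has at least $K/2$ registers. Put
\[
f_0=U_1+U_2+U_3+\tfrac12U_0.
\]
A \emph{node} is a critical point $P=(p_1,p_2,p_3,q)$ of $f_0$ with $f_0(P)=0$.

For an affine function $\ell(z_1)$ near $1$ we consider the polynomials
\begin{equation}\label{eq:family}
f=\ell(z_1)^d\,U_1^{v_1}\!\left(\frac{x^{(1)}}{\ell(z_1)}\right)+U_2^{v_2}(x^{(2)})+U_3^{v_3}(x^{(3)})+\tfrac12U_0(z)\ \in V_d.
\end{equation}
For a critical point $\zeta$ of $E$, let $\varphi_\zeta(\ell,a)$ be the critical value near $\zeta$ of
\[
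z_1\mapsto a\,\ell(z_1)^d+\tfrac12\bigl(E(z_1)-E(\zeta)\bigr).
\]
Note that $\varphi_\zeta(1,a)=a$ and $\varphi_\zeta(\ell,0)=0$. Using $x^{(1)}/\ell$ as coordinates in the first block, we find
\begin{equation}\label{eq:value}
c_P(f)=\varphi_\zeta\bigl(\ell,c_{p_1}(U_1^{v_1})\bigr)+c_{p_2}(U_2^{v_2})+c_{p_3}(U_3^{v_3})+\tfrac12U_0(q),
\end{equation}
where $\zeta$ is the $z_1$-coordinate of $q$.

\subsection{A nonlinear operation}
Fix a minimum $\zeta_0$ and a maximum $\zeta_1$ of $E$. At $\ell=1$, the differential of $\varphi_\zeta(\cdot,1)$ is $d$ times evaluation at $\zeta$. So the equations
\begin{equation}\label{eq:ell}
\varphi_{\zeta_0}(\ell_t,1)=1,\qquad\varphi_{\zeta_1}(\ell_t,1)=1+t
\end{equation}
define a tame family $\ell_t$ with $\ell_t^d=1+t(z_1-\zeta_0)/(\zeta_1-\zeta_0)+O(t^2)$. For $a$ near $0$ put $\phi_j(a)=\varphi_{\zeta_j}(\ell_t,a)$ and $\psi=\phi_1\circ\phi_0^{-1}$. The dependence of these maps on $t$ is suppressed.

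\begin{lemma}\label{lemma:psi}
There are constants $\rho\gtrsim1$ and $1\lesssim\mu\lesssim1$ such that, for complex $t$ and $a$ with $|t|\le\rho$ and $|a|\le8\rho$,
\[
\psi(a)+\psi(-a)=\mu t^2a^2(1+\theta),\qquad \psi(a)-a=ta(1+\theta'),\qquad |\theta|,|\theta'|\le\tfrac13 .
\]
\end{lemma}
\begin{proof}
Write $\ell_t^d=w_j(t)+t\,h_j(t,z_1)$ with $h_j(t,\zeta_j)=0$. Then $w_0=1+O(t^2)$, $w_1=1+t+O(t^2)$ and $h_j(0,z_1)=(z_1-\zeta_j)/(\zeta_1-\zeta_0)$. The critical value of $sh_j+\frac12(E-E(\zeta_j))$ near $\zeta_j$ is divisible by $s^2$. Taking $s=ta$ gives
\[
\phi_j(a)=w_j(t)\,a+t^2a^2G_j(t,a),\qquad G_j(0,0)=-\frac1{E''(\zeta_j)(\zeta_1-\zeta_0)^2}.
\]
Maps of this form are closed under composition and inversion, and the values $G(0,0)$ add under composition. Hence
\[
\psi(a)=\frac{w_1(t)}{w_0(t)}\,a+t^2a^2G(t,a),\qquad G(0,0)=G_1(0,0)-G_0(0,0),
\]
with $G$ tame. Since $E''(\zeta_0)>0>E''(\zeta_1)$, the number $\mu=2G(0,0)$ is positive and $1\lesssim\mu\lesssim1$. The lemma follows from Cauchy's estimates.
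\end{proof}

We will decrease $\rho$ a bounded number of times, always keeping $\rho\gtrsim1$.

\subsection{Repeated squaring}\label{sec:program}
We take $\ell=\ell_t$ in \eqref{eq:family} and choose $v_1,v_2,v_3$ as functions of $t$. The \emph{content} $[p]$ of a register $p$ is its critical value if it belongs to block $2$ or $3$. In block $1$ it is $\phi_0$ of its critical value. Points of $S_i$ have content $0$. For $p_i\in S_i\cup R_i$ and $q\in Z_0^0$, formula \eqref{eq:value} reads
\begin{equation}\label{eq:gates}
c_P(f)=\begin{cases}[p_1]+[p_2]+[p_3]&\text{if }z_1(q)=\zeta_0,\\ \psi([p_1])+[p_2]+[p_3]&\text{if }z_1(q)=\zeta_1.\end{cases}
\end{equation}
Points $q$ of both kinds exist.

First give the content $-t$ to one register $p^*\in R_2$. By \eqref{eq:Uv}, \eqref{eq:value} and \eqref{eq:ell}, this makes $c_{P^*}(f)=0$ for a node
\begin{equation}\label{eq:input}
P^*=(p_1,p^*,p_3,q),\qquad p_1\in Y_1,\quad p_3\in S_3,\quad q\in Z_0^{-2},\quad z_1(q)=\zeta_1 .
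\end{equation}
The other registers are filled one at a time. An \emph{instruction} selects a node as in \eqref{eq:gates} containing exactly one unfilled register, and fills it so that $c_P(f)=0$.

One instruction copies a content, with its sign changed, to another block. Three instructions, passing through the other two blocks, change a sign within a block. Suppose that block $1$ holds $a$. Then six instructions put $-a$ in block $1$, $-\psi(a)$ in block $2$, $-\psi(-a)$ in block $3$, and finally $\psi(a)+\psi(-a)$ in block $1$.

Let $k=\lfloor K/30\rfloor$. We compute
\[
a_0=t,\quad b_0=4t,\qquad a_{j+1}=\psi(a_j)+\psi(-a_j),\quad b_{j+1}=\psi(b_j)+\psi(-b_j)\qquad(0\le j<k),
\]
and then
\[
\omega=a_k+b_k-\psi(b_k).
\]
We also store a copy of $t$ in block $2$ and one in block $3$. This takes fewer than $12k+30\le K/2$ instructions. Each remaining register gets the content $0$, by an instruction whose other two points lie in the sets $S_i$. Let $f_t$ be the resulting polynomial \eqref{eq:family}. At $t=0$ it is $f_0$.

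\begin{prop}\label{prop:omega}
The germs $f_t$ and $\omega(t)$ are tame, and $|\omega(t)|\lesssim|t|^2$. There is $0<t_0<2^{-2^k}$ such that $\omega>0$ on $(0,t_0)$ and $\omega(t_0)=0$.
\end{prop}
\begin{proof}
After decreasing $\rho$, Lemma~\ref{lemma:psi} gives $|\psi(a)+\psi(-a)|\le|ta|$ and $|\psi(a)|\le2|a|$ in the stated range. By induction every content is holomorphic for $|t|<\rho$ and bounded there by $8|t|$. This proves tameness, with bounds independent of the number of instructions. It also gives $|\omega|\lesssim|t|^2$.

For real $0<t<\rho$ the numbers $a_j$ and $b_j$ are positive. The ratios $r_j=b_j/a_j$ satisfy $r_0=4$ and $r_j^2/2\le r_{j+1}\le2r_j^2$. Hence $2\cdot2^{2^k}\le r_k\le8^{2^k}$. By Lemma~\ref{lemma:psi},
\[
\omega(t)=a_k\bigl(1-t\,r_k(1+\theta')\bigr),\qquad|\theta'|\le\tfrac13.
\]
This is positive for small $t>0$. It is negative at $t=2^{-2^k}$, which is less than $\rho$ by \eqref{eq:negligible}.
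\end{proof}

\subsection{Rigidity to first order}
Let $\cA_0$ be the set of all nodes with $c_P(f_t)\equiv0$, and let $\cA_1$ be the set of all nodes with $c_P(f_t)\equiv\omega(t)$. By \eqref{eq:gates} every content is the critical value of some node, so $\cA_1$ is not empty. Put $\cA=\cA_0\cup\cA_1$.

Let $\fg\subset V_d$ be the tangent space at $f_0$ to the orbit of $\GL=\GL_{n+1}(\RR)$. It is spanned by the $\lambda\,\partial_if_0$ with $\lambda\in V_1$ and $0\le i\le n$. By \eqref{eq:jac}, it consists of the $g\in V_d$ that equal $\lambda f_0$ on the critical set of $f_0$ for some $\lambda\in V_1$. In particular its elements vanish at all nodes.

Let $\dot f$ be the derivative of $f_t$ at $t=0$. Its value at a node $P$ is the derivative of $c_P(f_t)$. So $\dot f$ vanishes on $\cA$. It equals $1$ at a node with $c_P(f_t)=t$, and hence $\dot f\notin\fg$.

\begin{prop}\label{prop:kernel}
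The elements of $V_d$ that vanish on $\cA_0$ form the space $\fg\oplus\RR\dot f$.
\end{prop}
\begin{proof}
Let $g$ vanish on $\cA_0$. By \eqref{eq:value}, $\cA_0$ contains the product $S_1\times S_2\times S_3\times Z_0^0$. For each block, choose a basis of its polynomial ring that is compatible with the filtration by degree and consists of polynomials vanishing on the corresponding factor together with polynomials independent on it. Expand $g$ in products of these basis elements. Every term that occurs contains a polynomial $h$ of the first kind.

By Proposition~\ref{prop:block} there are two cases. Either $\deg h=d-1$, in which case $h$ is a constant multiple of $U_i$ on $Z_i$ and its cofactor is affine, or $\deg h=d$ and the cofactor is constant. In the second case we use $\Lambda_i$ to remove the values of $h$ on $Y_i$ if $i\ne0$, and we use Proposition~\ref{prop:block} again if $i=0$. Thus, on the critical set of $f_0$,
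\begin{equation}\label{eq:expansion}
g=\sum_{i=1}^3(h_i+\lambda_iU_i)+\tfrac12\lambda_0U_0 .
\end{equation}
Here $h_i\in V_d$ depends only on $x^{(i)}$ and vanishes on $S_i\cup Y_i$. Each $\lambda_i$ is the sum of an affine function on $\RR^n$ and an element of $\Lambda_i$.

The product $S_1\times Y_2\times S_3\times Z_0^{-2}$ also lies in $\cA_0$, and there $g=\lambda_2-\lambda_0$. This is a sum of functions of the separate blocks, so each summand is constant on its factor. Now $V_1$ restricts injectively to $S_1$ and $S_3$, $\Lambda_2$ restricts injectively to $Y_2$, and $V_2$ restricts injectively to $Z_0^{-2}$. Hence $\lambda_2=\lambda_0$, and likewise $\lambda_3=\lambda_0$. Their possible quadratic terms lie in different blocks, so they are affine. After subtracting an element of $\fg$ we may assume $\lambda_0=\lambda_2=\lambda_3=0$.

By \eqref{eq:ell}, the points of $Y_1\times S_2\times S_3\times Z_0^{-2}$ with $z_1=\zeta_0$ lie in $\cA_0$. The points of $Z_0^{-2}$ with $z_1=\zeta_0$ affinely span this hyperplane, since the required values $0,8,9$ of $\sigma$ are attained by the other twelve Chebyshev variables. The same argument therefore gives $\lambda_1=s\,(z_1-\zeta_0)$ with $s\in\RR$.

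Suppose $s=0$. The node $P^*$ in \eqref{eq:input} gives $h_2(p^*)=0$. The node of each instruction gives $h_1(p_1)+h_2(p_2)+h_3(p_3)=0$. Following the instructions in order, we find that $h_i$ vanishes on $R_i$, and hence on $Z_i$. So $g\in\fg$. Since \eqref{eq:expansion} is linear, $\fg$ has codimension at most one in the space of polynomials vanishing on $\cA_0$. This space contains $\dot f\notin\fg$.
\end{proof}

\section{A confined rigid isotopy class}\label{sec:trap}

\subsection{Choosing the walls}
Let $W$ be a complement of $\fg\oplus\RR\dot f$ in $V_d$ that is spanned by monomials. Put $\chi_P=0$ for $P\in\cA_0$ and $\chi_P=1$ for $P\in\cA_1$, so that $c_P(f_t)=\chi_P\,\omega(t)$. Near the curve $f_t$, the walls are modelled on the hyperplanes
\begin{equation}\label{eq:arrangement}
\{g\in W:g(P)+\chi_P=0\},\qquad P\in\cA.
\end{equation}

\begin{lemma}\label{lemma:bounded}
The arrangement \eqref{eq:arrangement} has a bounded region.
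\end{lemma}
\begin{proof}
The evaluations at the points of $\cA$ vanish on $\fg\oplus\RR\dot f$, so they satisfy the same linear relations on $W$ as on $V_d$. We first show that their matroid is connected. This means that they cannot be divided into two nonempty parts whose spans meet only in zero.

The \emph{box} of a node consists of the nodes obtained by moving $z_2,z_3,z_4$ to arbitrary critical points of $E$ with the same respective values. By \eqref{eq:value}, $\cA$ is a union of boxes. A box is a grid with at least $\lfloor(d-1)/2\rfloor$ points on each side.

Any two points of a box lie in a subgrid of size $(a+1)\times(b+1)\times(c+1)$ with $a+b+c=d+1$. The restrictions of $V_d$ to this subgrid form a hyperplane, namely the kernel of the divided difference of order $(a,b,c)$. All coefficients of the divided difference are nonzero, so the subgrid is a minimal dependent set. A division as above can therefore not split a box.

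On the other hand, if $a+b+c=d$, a divided difference of order $(a,b,c)$ in any box computes the coefficient of $z_2^az_3^bz_4^c$. So the spans of all boxes have a nonzero functional in common. This proves connectedness.

By Proposition~\ref{prop:kernel} the evaluations span $W^*$, and the hyperplanes indexed by $\cA_0$ meet only at $0$. So the hyperplanes \eqref{eq:arrangement} have no common point. Add the hyperplane at infinity. In the resulting matroid it is neither a loop nor a coloop, and contracting it gives the connected matroid above. Hence the larger matroid is connected too. By Zaslavsky's theorem \cite{Za}, the number of bounded regions is the beta invariant of the larger matroid. By Crapo's theorem \cite{Cr}, this invariant is positive for a connected matroid with at least two elements.
\end{proof}

Fix a point $g_0$ in a bounded region and let $\epsilon_P$ be the sign of $g_0(P)+\chi_P$. The polyhedron $\{g\in W:\epsilon_Pg(P)\ge-1\text{ for all }P\in\cA\}$ has the same recession cone as that region, so it is bounded. Its vertices have norm $\lesssim1$ by Cramer's rule and (E1). By scaling,
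\begin{equation}\label{eq:hoffman}
\|g\|\lesssim\max_{P\in\cA}\bigl(-\epsilon_P\,g(P)\bigr)\qquad\text{for all }g\in W.
\end{equation}

\subsection{The spindle}
For a sufficiently small $\rho\gtrsim1$, put
\[
\Omega=\{(t,g)\in\RR\times W:\ 0<t<t_0,\ \|g\|<\rho,\ \epsilon_P\,c_P(f_t+g)>0\text{ for all }P\in\cA\}.
\]
We refer to a point $(t,g)$ also by its polynomial $f_t+g$.

\begin{lemma}\label{lemma:spindle}
The set $\Omega$ has the following properties.
\begin{enumerate}
\item It contains $(t,\omega(t)g_0)$ for all sufficiently small $t>0$.
\item On its closure, $\|g\|\lesssim\omega(t)$.
\item Every point of its boundary is a singular form.
\item The map $\GL\times\Omega\to V_d$ given by $(\gamma,f)\mapsto f\circ\gamma$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
Tameness gives
\begin{equation}\label{eq:taylor}
\bigl|c_P(f_t+g)-\chi_P\,\omega(t)-g(P)\bigr|\lesssim(|t|+\|g\|)\,\|g\| .
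\end{equation}
For $g=\omega(t)g_0$ and $t\to0$ this says that $c_P=\omega(t)(g_0(P)+\chi_P+o(1))$, which proves (1).

On the closure of $\Omega$, \eqref{eq:hoffman} and \eqref{eq:taylor} give $\|g\|\lesssim\omega(t)+(t+\|g\|)\|g\|$. The last term is absorbed on the left when $\rho$ is small. This proves (2).

At a boundary point, $\|g\|<\rho$ by (2) and \eqref{eq:negligible}. If $t=0$ or $t=t_0$, then $g=0$ and all $c_P$ with $P\in\cA$ vanish. Otherwise one of the inequalities $\epsilon_Pc_P>0$ has become an equality. This proves (3).

For (4), consider the differential of $(\gamma,t,g)\mapsto(f_t+g)\circ\gamma$ at $(1,0,0)$. It has a right inverse of norm $\lesssim1$, constructed as follows. From a given polynomial, subtract the element of $W$ with the same values on $\cA$. Then subtract the multiple of $\dot f$ that makes the result vanish at a node where $\dot f=1$. The remainder lies in $\fg$. The first step and the lift from $\fg$ to the Lie algebra of $\GL$ are bounded by (E1). By tameness the differential is therefore surjective at $(1,t,g)$ for all $(t,g)\in\Omega$. By equivariance it is surjective on all of $\GL\times\Omega$.
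\end{proof}

\begin{prop}\label{prop:trap}
Let $\Omega_*$ be a connected component of the set of nonsingular points of $\Omega$, and let $\cC$ be the rigid isotopy class containing it. Then every $F\in\cC$ has the form $f\circ\gamma$ with $f\in\Omega_*$ and $\gamma\in\GL$.
\end{prop}
\begin{proof}
The set of such forms is open by Lemma~\ref{lemma:spindle}. We show that it is closed among nonsingular forms. Suppose that $f^{(j)}\circ\gamma_j\to F$, with $f^{(j)}\in\Omega_*$ and $F$ nonsingular. We may assume that $f^{(j)}$ converges to a point $f$ in the closure of $\Omega$.

The leading form of $f_0$ is nonsingular and its critical points are nondegenerate. So the Hessian matrix of $f_0$, viewed as a form, is nonzero at every point of the unit sphere. By (E2) its norm there is $\gtrsim1$. Since $\|f-f_0\|\lesssim t_0$, the form $f$ has multiplicity at most two at every real point. The same is of course true of $F$.

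By the singular value decomposition and compactness of the orthogonal group, we may assume for the purpose of bounding $\gamma_j$ that it is diagonal, with entries $\alpha_0\ge\dots\ge\alpha_n>0$ depending on $j$. The form $f$ contains a monomial divisible by $x_0^{d-2}$, so $\alpha_0^{d-2}\alpha_n^2$ is bounded above. The form $F$ contains a monomial divisible by $x_n^{d-2}$, so $\alpha_n^{d-2}\alpha_0^2$ is bounded away from zero. Since $d>4$, the ratio $\alpha_0/\alpha_n$ is bounded, and hence $\gamma_j$ stays in a compact subset of $\GL$.

It follows that $F=f\circ\gamma$ for some $\gamma\in\GL$, and so $f$ is nonsingular. By Lemma~\ref{lemma:spindle}(3) it lies in $\Omega$, and therefore in $\Omega_*$.
\end{proof}

\section{Bottlenecks}\label{sec:bottlenecks}

\subsection{Vanishing spheres}
A change of coordinates can magnify the neighbourhood of a node, but it cannot do so at $n+1$ independent nodes at once. We therefore look for small essential spheres at nodes that span the whole space.

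Call a node $(p_1,p_2,p_3,q)$ \emph{marked} if the following hold: $p_1\in S_1$; one of $p_2,p_3$ is a register with content $t$ and the other lies in its set $S_i$; and $q\in Z_0^0$ lies over a critical point of $H$ with value $6$. At a marked node $c_P(f_t)=t$.

Each $S_i$ affinely spans its space, and so do the allowed points $q$ by Lemma~\ref{lemma:H}. An affine function vanishing at all marked nodes therefore depends only on $x^{(2)}$, and also only on $x^{(3)}$. So the marked nodes affinely span $\RR^n$.

Let $P$ be marked, and let $L$ be the negative eigenspace of the Hessian of $f_0$ at $P$. It has dimension at least two. For $f=f_t+g\in\Omega$ we have $\|g\|\lesssim t^2$, and hence $0<c_P(f)\le2t_0$. In the affine space $P(f)+L$, consider a small ball of radius $\gtrsim1$ around $P(f)$. On this ball the Hessian of $f$ along $L$ is negative definite, with eigenvalues of modulus $\gtrsim1$. The part of the ball where $f\ge0$ is thus a convex disc. Its boundary is a sphere $\Sigma_P(f)\subset X_f$, which depends continuously on $f$ and satisfies
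\begin{equation}\label{eq:diam}
\|x-P\|\lesssim\sqrt{t_0}\qquad\text{for all }x\in\Sigma_P(f).
\end{equation}
The same definition applies to any $f$ sufficiently close to $f_0$ with $c_P(f)>0$.

\begin{lemma}\label{lemma:linking}
There is $\eta>0$, depending on $n$ and $d$, with the following property. If $0<t<\eta$, $\|g\|<\eta t$ and $f=f_t+g$, then $\Sigma_P(f)$ is nonzero in $H_*(X_f;\ZZ/2)$ for every marked node $P$.
\end{lemma}
\begin{proof}
We construct a cycle that avoids $X_f$ and is linked with $\Sigma_P(f)$.

Let $i\in\{1,2,3\}$. The block $U_i$ has no critical value in $(0,1)$, and its gradient is bounded away from zero outside a compact set. So the ascending manifold of $p_i$, cut off at level $3/4$, is a smooth closed disc. On this disc $U_i$ has a unique minimum, which is at $p_i$ and is nondegenerate. Translate the disc so that $p_i$ moves to the nearby critical point of $U_i^{v_i}$, and call the result $D_i$. For small $t$, the minimum of $U_i^{v_i}$ on $D_i$ is still at this critical point, and $U_i^{v_i}>2/3$ on $\partial D_i$.

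At $q$, two of the coordinates $z_1,\dots,z_{13}$ are maxima of $E$ and eleven are minima. Let each of the eleven vary between the two adjacent points where $E=1$. Let one of the two vary from its maximum to an adjacent point where $E=1$. Keep the remaining coordinates of $z$ fixed. This defines a box $D_0$, with $q$ in the interior of a facet. We have $U_0\ge-1$ on $D_0$ and $U_0\ge0$ on $\partial D_0$.

Using the coordinates $x^{(1)}/\ell_t$ in the first block, put
\[
\Gamma=\partial(D_1\times D_2\times D_3\times D_0).
\]
For small $t$ we have $f_t\ge t$ on $\Gamma$. Indeed, the first three summands of \eqref{eq:family} are nonnegative there, and one of them is at least $t$. If $z\in\partial D_0$, the fourth summand is nonnegative as well. Otherwise one of the first three exceeds $3/5$, while the fourth is at least $-1/2$.

The cycle $\Gamma$ passes through $P(f_t)$. It is smooth there, of dimension $n-\dim L$, and the Hessian of $f_t$ is positive definite on its tangent space. On the convex disc bounded by $\Sigma_P(f_t)$ we have $f_t<t$ except at $P(f_t)$. So this disc meets $\Gamma$ in exactly one point, transversely. The linking number of $\Sigma_P(f_t)$ and $\Gamma$ is therefore odd.

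As $t\to0$ the cycles $\Gamma$ stay in a bounded set. If $\eta$ is small, then for all $s\in[0,1]$ the polynomial $f_t+sg$ is positive on $\Gamma$ and has $c_P>0$. So the linking number does not change as $s$ goes from $0$ to $1$. Thus $\Sigma_P(f)$ is nonzero in the homology of the complement of $\Gamma$ in the unit sphere, and this complement contains $X_f$.
\end{proof}

\begin{lemma}\label{lemma:morse}
Let $X$ be a compact submanifold of Euclidean space, and let $\Sigma\subset X$ have diameter at most $\delta$. If the inclusion $\Sigma\to X$ is not null-homotopic, then $X$ has a bottleneck of width at most $\delta$.
\end{lemma}
\begin{proof}
Otherwise $\|x-y\|^2$ has no critical value in $(0,\delta^2]$ on $X\times X$. The set $\{\|x-y\|\le\delta\}$ then deformation retracts onto arbitrarily small neighbourhoods of the diagonal. So the two projections to $X$ are homotopic on this set. Restricting them to $\Sigma\times\{y\}$, for some $y\in\Sigma$, gives a null-homotopy.
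\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\omega(t)=O(t^2)$, parts (1) and (4) of Lemma~\ref{lemma:spindle} give a nonsingular point of $\Omega$ to which Lemma~\ref{lemma:linking} applies. Let $\Omega_*$ be its component and $\cC$ its rigid isotopy class. Over $\Omega_*$ the manifolds $X_f$ form a locally trivial family, in which the spheres $\Sigma_P(f)$ move continuously. Hence $\Sigma_P(f)$ is nonzero in homology for all $f\in\Omega_*$ and all marked $P$.

Let $F\in\cC$. By Proposition~\ref{prop:trap}, $F=f\circ\gamma^{-1}$ with $f\in\Omega_*$ and $\gamma\in\GL$. The map $x\mapsto\gamma x/\|\gamma x\|$ is a diffeomorphism from $X_f$ to $X_F$. Choose $n+1$ affinely independent marked nodes, viewed as vectors with $x_0=1$. By (E1), the matrix they form has an inverse of norm $\lesssim1$. So one of them satisfies $\|\gamma P\|\gtrsim\|\gamma\|$. For $x\in\Sigma_P(f)$, again with $x_0=1$, \eqref{eq:diam} gives
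\[
\left\|\frac{\gamma x}{\|\gamma x\|}-\frac{\gamma P}{\|\gamma P\|}\right\|\le\frac{2\|\gamma\|\,\|x-P\|}{\|\gamma P\|}\lesssim\sqrt{t_0}\le2^{-2^{k-1}} .
\]
By \eqref{eq:negligible} and $k=\lfloor K/30\rfloor$, the image of $\Sigma_P(f)$ has diameter at most $2^{-2^{K/40}}$. This proves (1). Lemma~\ref{lemma:morse} and \eqref{eq:federer} give (2).
\end{proof}

\subsection{The converse bound}

\begin{prop}\label{prop:upper}
Let $n,d\ge2$. A nonsingular integer form $F$ of bit size $h$ satisfies $\tau(X_F)\ge2^{-hd^{O(n)}}$. Every rigid isotopy class contains an integer form of bit size $d^{O(nN)}$.
\end{prop}
\begin{proof}
The reach of a compact smooth manifold is positive, so the first claim follows from \eqref{eq:federer} and (E2). An explicit bound of this kind is given in \cite{LT}.

By Macaulay's theorem, $F$ is nonsingular exactly when its partial derivatives generate all forms of degree $(n+1)(d-2)+1$. This is a rank condition on a matrix of size $d^{O(n)}$ whose entries are linear in $F$. Choose a maximal minor $\Delta$ that does not vanish identically. It is an integer polynomial in $N$ variables, of degree and bit size $d^{O(n)}$. The set $\{\Delta^2>0\}$ is dense and consists of nonsingular forms, so every rigid isotopy class contains one of its components.

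By \cite{BPR}, every component of a set defined by strict inequalities of degree $D$ and bit size $h$ in $N$ variables contains a rational point of bit size $hD^{O(N)}$. Clearing denominators gives the second claim.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{coro:order} and~\ref{coro:bits}]
Corollary~\ref{coro:order} combines Theorem~\ref{thm:main} with Proposition~\ref{prop:upper}. For an integer form of bit size $h$ in $\cC$, the same two results give $hd^{O(n)}\ge2^{K/40}$, and so $h\ge2^{K/50}$.

Finally let $F\in\cC$ have norm one, and let $(x,y)$ be a bottleneck of width $w\le\delta$. The vector $y-x$ lies in the span of the orthogonal vectors $x$ and $\nabla F(x)$, and its component along $x$ is $-w^2/2$. Hence $|\nabla F(x)\cdot(y-x)|\ge\frac12w\|\nabla F(x)\|$. Taylor's formula and $F(x)=F(y)=0$ now give $\|\nabla F(x)\|\lesssim w$. The form
\[
\xi\mapsto F(\xi)-(\nabla F(x)\cdot\xi)(x\cdot\xi)^{d-1}
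\]
is singular at $x$, and its distance from $F$ is $\lesssim\delta$. By \eqref{eq:negligible}, this distance is at most $2^{-2^{K/50}}$.
\end{proof}

\begin{rem}
We have not optimized the thresholds $n\ge60$ and $d\ge15$. The method needs several blocks in separate variables, so it does not apply to plane curves or to surfaces in $\PP^3$. The need for three blocks with many registers is also the source of the gap between the exponents $n/3$ and $n$ in fixed dimension. Finally, Theorem~\ref{thm:main} concerns rigid isotopy. It does not exclude a hypersurface of larger reach that has the same topological type but lies in another chamber.
\end{rem}

\end{document}
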